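\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\vr}{\varrho}
\newcommand{\one}{{\bf 1}}
\newcommand{\capq}{{\rm cap}_{1,q'}}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}

\title{\bf Sharp estimates and removable singularities\\ for the Chipot-Weissler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We consider nonnegative solutions of $-\Delta u+m|\nabla u|^q=u^p$, with $m>0$ and $p,q>1$, outside a closed subset of a domain of $\R^N$, $N\geq2$. We prove that a nonempty closed null set is removable if and only if $p\leq q$ and its $(1,q')$-capacity is zero. This contains a conjecture of Bidaut-V\'eron and V\'eron. We also give a priori estimates at an isolated singularity for all $q>\frac{2p}{p+1}$. They are pointwise if $q\geq p$. If $q<p$ we obtain a universal estimate in the Marcinkiewicz space of exponent $\frac{p-q}{q}$. We construct solutions which show that it is optimal and that no bound by a fixed power of $|x|$ holds, so that the pointwise estimate previously stated in this range fails.}

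\tableofcontents

\section{Introduction}

This article deals with the singularities of nonnegative solutions of
\begin{equation}\label{CW}
-\Delta u+m|\nabla u|^q=u^p
\end{equation}
in $\Omega\setminus K$, where $\Omega\subset\R^N$ is open, $N\geq2$, $K$ is a point or a relatively closed subset of $\Omega$, and $m>0$. Unless otherwise stated $p,q>1$ and solutions are of class $C^2$. The equation goes back to Chipot and Weissler \cite{ChWe}, and its radial ground states were analysed by Serrin and Zou \cite{SeZo}. We set $q'=\frac q{q-1}$,
\[
\alpha=\frac2{p-1},\quad \sigma=(p+1)q-2p,\qquad\text{and, if }q<p,\quad \gamma=\frac q{p-q},\quad X_m=(m\gamma^q)^{\frac1{p-q}}.
\]

When $\sigma<0$ large solutions are governed by the {\it Lane-Emden equation}, and for Sobolev subcritical $p$ they obey the universal bound of \cite{PQS}. When $\sigma>0$ the models are the {\it Riccati equation} $\Delta u=m|\nabla u|^q$ and the {\it eikonal equation} $m|\nabla u|^q=u^p$. Our starting point is the study of this range by Bidaut-V\'eron and V\'eron, who proved the following \cite[Theorem 1.3]{BV}.

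\medskip
\noindent{\bf Theorem A} {\it If $q>p$, every nonnegative solution of \eqref{CW} in $B_{r_0}\setminus\{0\}$ satisfies $|\nabla u(x)|\leq c|x|^{-\frac1{q-1}}$ near $0$.}
\medskip

For $\frac{2p}{p+1}<q<p$, it is asserted in \cite[Theorem 1.4-(2)]{BV} that every positive solution in $B_{r_0}\setminus\{0\}$ satisfies
\begin{equation}\label{claim}
u(x)\leq C|x|^{-\gamma}\quad\text{near }0,
\end{equation}
with $C$ depending on $u$. Our first result adds the case $q=p$ to Theorem A. For $q<p$ it shows that \eqref{claim} holds outside a set of small density, with constants independent of the solution.

\begin{theorem}\label{T1}
Let $q>\frac{2p}{p+1}$ and let $u$ be a nonnegative solution of \eqref{CW} in $B_{r_0}\setminus\{0\}$.

\noindent 1- If $q\geq p$, there exists $c$ depending on $N,p,q,m,r_0$ and $\min_{|x|=r_0/2}u$ such that
\[
|\nabla u(x)|\leq c|x|^{-\frac1{q-1}}\quad\text{for }0<|x|\leq \tfrac{r_0}2.
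\]
2- If $q<p$, there exist $C,r_*>0$ depending only on $N,p,q,m$ such that, for all $\lambda>0$ and $r\leq\min\{r_*,\frac{r_0}2\}$,
\begin{equation}\label{marc}
\big|\{x\in B_r:u(x)>\lambda\}\big|\leq Cr^{N-1}\lambda^{-\frac1\gamma},\qquad
\big|\{x\in B_r:|x|^\gamma u(x)>\lambda\}\big|\leq Cr^{N}\lambda^{-\frac1\gamma}.
\end{equation}
\end{theorem}

The exceptional set cannot be avoided.

\begin{theorem}\label{T2}
Let $\frac{2p}{p+1}<q<p$ and write $x=(x_1,y)\in\R\times\R^{N-1}$. For every integer $k\geq3$ there exist $r_0>0$ and a positive solution of \eqref{CW} in $B_{r_0}\setminus\{0\}$ such that
\begin{equation}\label{prof}
\lim_{x\to0}\big(|x_1|+|y|^{2k}\big)^\gamma u(x)=X_m.
\end{equation}
\end{theorem}

For these solutions $u(0,y)\sim X_m|y|^{-2k\gamma}$. Hence \eqref{claim} is false, and it remains false if $\gamma$ is replaced by any exponent independent of $u$. The proof in \cite{BV} uses that zero is the only bounded nonnegative viscosity solution of $m|\nabla v|^q-v^p=0$ in $\R^N$, but $X_m(1+|x_1|)^{-\gamma}$ is another one.

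Theorem \ref{T2} also shows that \eqref{marc} is optimal. Indeed $r^\gamma u(rx)\to X_m|x_1|^{-\gamma}$ a.e.\ as $r\to0$, so
\[
\liminf_{r\to0}r^{-N}\big|\{x\in B_r:|x|^\gamma u(x)>\lambda\}\big|\geq c\lambda^{-\frac1\gamma}\quad\text{for all }\lambda\geq1.
\]
Moreover $u^\ell$ is not integrable near $0$ if $\ell\gamma\geq1+\frac{N-1}{2k}$. For large $k$ this includes $\ell=p$, since $p\gamma>1$.

\medskip
We turn to removable sets. For a compact set $E$, $\capq(E)$ is the infimum of $\|\zeta\|^{q'}_{W^{1,q'}(\R^N)}$ over all $\zeta\in C_c^\infty(\R^N)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $E$. A relatively closed set has zero capacity if all its compact subsets do. We call a relatively closed set $K\subset\Omega$ of zero Lebesgue measure {\it removable} if, for every open $\Omega'\subset\Omega$, each nonnegative solution in $\Omega'\setminus K$ belongs to $L^\infty_{loc}(\Omega')\cap W^{1,q}_{loc}(\Omega')$ and satisfies \eqref{CW} in $\mathcal D'(\Omega')$. For the Riccati equation this question is treated in \cite{NgV}. For \eqref{CW}, the next result is \cite[Theorems 1.6--1.8]{BV}; the case $q=2$ of (ii) is due to Brezis and Nirenberg \cite{BrNi}.

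\medskip
\noindent{\bf Theorem B} {\it Let $K\subset\Omega$ be compact with $\capq(K)=0$. Positive solutions in $\Omega\setminus K$ are locally bounded weak solutions in $\Omega$ if (i) $p<q$ and $K$ is a point or a smooth submanifold, or (ii) $q\geq\max\{2,p\}$.}
\medskip

At the end of \cite[Section 4]{BV} it is conjectured that the same holds for every compact set of zero capacity when $1\leq p\leq q<2$. We prove this in a stronger form, which covers subsolutions and noncompact sets.

\begin{theorem}\label{T3}
Let $q>1$, $0<p\leq q$, and let $K$ be relatively closed in $\Omega$ with $\capq(K)=0$. Let $u\in C^1(\Omega\setminus K)$ be nonnegative and satisfy
\begin{equation}\label{sub}
-\Delta u+m|\nabla u|^q\leq u^p
\end{equation}
in $\mathcal D'(\Omega\setminus K)$. Then $u\in L^\infty_{loc}(\Omega)\cap W^{1,q}_{loc}(\Omega)\cap H^1_{loc}(\Omega)$ and \eqref{sub} holds in $\mathcal D'(\Omega)$. If $u$ is a solution in $\Omega\setminus K$, it is a weak solution in $\Omega$, and a classical one when $q\leq2$.
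\end{theorem}

Both assumptions are necessary, and we obtain a characterization for all exponents.

\begin{theorem}\label{T4}
Let $p,q>1$. A nonempty relatively closed set $K\subset\Omega$ of zero Lebesgue measure is removable for \eqref{CW} if and only if $p\leq q$ and $\capq(K)=0$.
\end{theorem}

The test functions used for Theorem B-(ii) produce a term in $|\nabla u|^2$, which the absorption does not control when $q<2$. We absorb $u^p$ by Poincar\'e's inequality instead, as Souplet and Weissler \cite{SoWe} do for the evolution problem. The difficulty is that the inequality must hold uniformly, with the capacitary cut-off functions as weights. We achieve this by letting these functions solve an obstacle problem.

Theorem \ref{T1} relies on Bernstein's method, and its second part on an argument modelled on Caffarelli's measure estimate for free boundaries \cite{Ca}. Related gradient bounds in the whole space have been obtained recently by Souplet and Torebek \cite{ST} for the Cauchy problem with $q\geq p$, and by Liu and Shi \cite{LS} for entire solutions. The profiles \eqref{prof} are elliptic analogues of the flat blow-up profiles of the semilinear heat equation \cite{BK}. We do not know whether a single solution can blow up faster than every power, and we do not discuss exterior domains.

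\section{Estimates on solutions}

The letters $c,C$ denote positive constants which may change from line to line. We write $f\asymp g$ if $cg\leq f\leq Cg$, and $f\sim g$ if $f/g\to1$.

\subsection{General estimates}

Assume $\sigma>0$, so that $\frac{p-1}{2(q-1)}<\frac pq$. The local Bernstein estimate established in the proof of \cite[Theorem 3.2]{BV}, which is independent of \eqref{claim}, then gives $c_0=c_0(N,p,q,m)$ such that
\begin{equation}\label{bern}
|\nabla u(a)|\leq c_0\Big(\rho^{-\frac1{q-1}}+\sup_{B_\rho(a)}(1+u)^{\frac pq}\Big)
\end{equation}
for every nonnegative solution in a neighbourhood of $\overline B_\rho(a)$. We remove the supremum by a selection of points in the spirit of \cite{PQS}.

\begin{lemma}\label{Lgrad}
Let $\sigma>0$, $R\leq1$, and let $u$ be a nonnegative solution in a neighbourhood of $\overline B_R(x_0)$. Then
$|\nabla u(x_0)|\leq C\big(u(x_0)^{\frac pq}+R^{-\frac1{q-1}}\big)$, with $C=C(N,p,q,m)$.
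\end{lemma}

\begin{proof}
Set $d(x)=R-|x-x_0|$ and $\Lambda=2^{2+\frac pq}c_0$. It suffices to bound
\[
S=\max_{\overline B_R(x_0)}d^{\frac1{q-1}}\big(|\nabla u|-\Lambda(1+u)^{\frac pq}\big).
\]
Suppose that $S$ is large and is attained at $a$. Put $g=|\nabla u(a)|$, $\ell=(g/\Lambda)^{\frac qp}$ and $\rho=(4c_0/g)^{q-1}$. Then $1+u(a)\leq\ell$ and $g\geq Sd(a)^{-\frac1{q-1}}\geq S$, hence $\rho\leq d(a)/2$. At the points of $B_\rho(a)$ where $1+u\leq2\ell$, the definition of $S$ gives $|\nabla u|\leq Cg$. Since $\rho g/\ell=Cg^{-\frac\sigma p}$ is small, integration along the rays from $a$ shows that $1+u<2\ell$ in all of $B_\rho(a)$. Now \eqref{bern} yields $g\leq\frac g4+\frac g4$, a contradiction.
\end{proof}

\subsection{The case $q\geq p$. Proof of Theorem \ref{T1}-(1)}

Since $u^{\frac pq}\leq1+u$, Lemma \ref{Lgrad} gives
\[
|\nabla u(x)|\leq C\big(u(x)+|x|^{-\frac1{q-1}}\big)\quad\text{for }0<|x|\leq\tfrac{r_0}2,
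\]
where $C$ also depends on $r_0$. Gronwall's lemma along great circles bounds $u$ on $\partial B_{r_0/2}$ in terms of its minimum there. Applied along rays, it then gives $u(x)\leq c|x|^{-\frac1{q-1}}$. Inserting this in the displayed inequality completes the proof.\qed

\subsection{The case $q<p$. Proof of Theorem \ref{T1}-(2)}\label{S23}

Here $\frac{2p}{p+1}<q<p$, and we set
\[
\kappa=(\gamma+1)(q-1)=1+\frac{\sigma}{p-q}>1.
\]
Lemma \ref{LU} in the Appendix provides a decreasing one-dimensional solution $U$ on some interval $(0,s_0]$. With $A_1=m|U'|^{q-1}$ and $A_2=U''/|U'|$, it satisfies, as $s\to0$,
\begin{equation}\label{U}
U\sim X_ms^{-\gamma},\quad |U'|\sim\gamma X_ms^{-\gamma-1},\quad \frac{sA_1'}{A_1}\to-\kappa,\quad sA_2\to\gamma+1,\quad \frac{sA_2'}{A_1}\to0.
\end{equation}
A function $u=U(w)$ solves \eqref{CW} if and only if
\begin{equation}\label{w}
\CN(w):=\Delta w+H(w,|\nabla w|^2)=0,\qquad H(s,z)=A_1(s)(z^{\frac q2}-1)-A_2(s)(z-1).
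\end{equation}
Note that $H(s,1)=0$, $A_1\asymp s^{-\kappa}$ and $A_2=o(A_1)$. Therefore, for fixed $Z\geq2$ and small $s$, we have uniformly for $z\in[0,Z]$ and $z_1\in[\frac12,Z]$
\begin{equation}\label{H}
\frac{H(s,z_1)-H(s,z)}{z_1-z}\asymp s^{-\kappa},\quad |H_{zz}(s,z_1)|\leq Cs^{-\kappa},\quad sH_s(s,z)=-(\kappa+o(1))H(s,z).
\end{equation}
If $w$ solves \eqref{w} and $z=|\nabla w|^2>0$, Bochner's formula and $|D^2w|^2\geq\frac1N(\Delta w)^2$ give
\begin{equation}\label{boch}
\tfrac1NH^2\leq\tfrac12\Delta z+zH_s+H_z\nabla w\cdot\nabla z,
\end{equation}
where $H$ and its derivatives are evaluated at $(w,z)$.

\begin{lemma}\label{Lmeas}
There exist $C,r_*>0$ depending on $N,p,q,m$ such that every nonnegative solution in $B_{4r}(x_0)$, $r\leq r_*$, satisfies
$|\{x\in B_r(x_0):u(x)>\lambda\}|\leq Cr^{N-1}\lambda^{-\frac1\gamma}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Take $x_0=0$. On the open set $\mathcal O=\{x\in B_{3r}:u>U(r)\}$ define $w=U^{-1}(u)\in(0,r)$ and $z=|\nabla w|^2$. Since $\gamma+1>\frac1{q-1}$, Lemma \ref{Lgrad} and \eqref{U} give $z\leq Z(N,p,q,m)$. So \eqref{H} applies if $r_*$ is small.

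\step{Step 1: there exists $C_1$ such that}
\begin{equation}\label{lap}
\Delta w+C_1(rw)^{-\frac12}z\geq0\quad\text{in }\mathcal O'=\{x\in\mathcal O\cap B_{2r}:w<\tfrac r2\}.
\end{equation}
Let $\eta$ be the product of a cut-off function of $x$ and a cut-off function of $w$, with compact support in $\mathcal O$, such that $\eta=1$ in $\mathcal O'$, $0\leq\eta\leq1$, $|\nabla\eta|\leq C/r$ and $|\Delta\eta|\leq C(r^{-2}+|H|/r)$. Put $a=\kappa-\frac12$ and $F=\eta^2w^{-a}(z-1)$. At a positive maximum point of $F$ we have $z>1$ and $\Delta w=-H<0$. With $\ell=a\ln w-2\ln\eta$, we have at this point $\nabla z=(z-1)\nabla\ell$ and
\[
\Delta z\leq(z-1)(\Delta\ell+|\nabla\ell|^2)\leq C(z-1)\Big(\frac1{w^2}+\frac1{r^2\eta^2}\Big)+\frac{CH}{r\eta}.
\]
By \eqref{H},
\[
z-1\asymp w^\kappa H,\qquad 0\leq(z-1)H_z\leq H+Cw^\kappa H^2\leq CH,\qquad H_s\leq-(\kappa-\tfrac14)\frac Hw.
\]
Hence \eqref{boch} becomes
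\[
\frac{H^2}N\leq-\frac H{4w}+Cw^{\kappa-1}H^2+CH\Big(w^{\kappa-2}+\frac1{r\eta}+\frac{w^\kappa}{r^2\eta^2}\Big).
\]
As $\kappa>1$ and $w<r\leq r_*$, this gives $H\leq C/(r\eta^2)$ when $r_*$ is small. Thus $\max F\leq Cr^{-\frac12}$, and $H\leq C_1(rw)^{-\frac12}$ at the points of $\mathcal O'$ where $z>1$. At the other points $H\leq0$. This proves \eqref{lap}.

\step{Step 2: the measure estimate.} Let $\eps<\frac r8$ and
\[
\psi(s)=\min\{s/\eps,1\}\,e^{2C_1\sqrt{s/r}}\chi(s),
\]
where $0\leq\chi\leq1$, $\chi=1$ on $(0,\frac r8]$, $\chi=0$ on $[\frac r4,\infty)$ and $|\chi'|\leq C/r$. The field $Y=\psi(w)\nabla w$, extended by zero, is locally Lipschitz in $B_{2r}$ and $|Y|\leq C$. Almost everywhere in $\mathcal O'$,
\[
\operatorname{div}Y\geq\psi(w)\big(\Delta w+C_1(rw)^{-\frac12}z\big)+\frac z\eps\one_{\{w<\eps\}}-\frac Cr.
\]
The first term is nonnegative by \eqref{lap}. Where $w<\eps$ and $z\leq\frac12$, it is at least $cw^{1-\kappa}/\eps\geq1/\eps$ by \eqref{H}. Therefore $\operatorname{div}Y\geq\frac1{2\eps}\one_{\{u>U(\eps)\}}-\frac Cr$ in $B_{2r}$. Integrating against a cut-off function, we obtain
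\[
|\{x\in B_r:u>U(\eps)\}|\leq C\eps r^{N-1}.
\]
This is the assertion for $\lambda>U(\frac r8)$. For smaller $\lambda$ it is trivial, since then $\lambda^{-\frac1\gamma}\geq cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}-(2)]
Let $r_j=2^{-j}r$. The shell $\frac{r_j}2\leq|x|<r_j$ is covered by $C(N)$ balls of radius $\frac{r_j}{16}$ centred in it. By Lemma \ref{Lmeas}, its intersections with the two sets in \eqref{marc} have measure at most $Cr_j^{N-1}\lambda^{-\frac1\gamma}$ and $Cr_j^N\lambda^{-\frac1\gamma}$ respectively. It remains to sum over $j\geq0$.
\end{proof}

\section{Removable singularities}

\subsection{Cut-off functions with a Poincar\'e inequality}

We use the Calder\'on-Zygmund estimate for obstacle problems of Byun, Cho and Wang \cite{BCW}, whose interior version is due to B\"ogelein, Duzaar and Mingione \cite{BDM}. We state it for an upper obstacle, which amounts to a change of sign. The case $\ell=\nu$ is the energy estimate.

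\medskip
\noindent{\bf Theorem C} {\it Let $B$ be a ball, $1<\nu\leq\ell<\infty$, $F\in L^\ell(B;\R^N)$ and $\varphi\in W_0^{1,\ell}(B)$. The minimizer of $\int_B\big(\frac1\nu|\nabla\eta|^\nu-|F|^{\nu-2}F\cdot\nabla\eta\big)dx$ in $\{\eta\in W^{1,\nu}_0(B):\eta\leq\varphi\}$ satisfies
$\|\nabla\eta\|_{L^\ell}\leq C(\|F\|_{L^\ell}+\|\nabla\varphi\|_{L^\ell})$, with $C=C(B,\nu,\ell)$.}

\begin{lemma}\label{Lcut}
Let $K$ be as in Theorem \ref{T3}, $B=B_r(x_0)\Subset\Omega$ and $B'=B_\delta(x_0)\Subset B\setminus K$. There exist $\eta_0\in C^1(\overline B)$, positive in $B$, and a bounded sequence $\{\eta_n\}_{n\geq1}$ in $W_0^{1,q'}(B)$ with the following properties. Each $\eta_n$ vanishes near $K\cap\overline B$, $0\leq\eta_n\leq\eta_0$, $\eta_n\to\eta_0$ a.e., and
\begin{equation}\label{poinc}
\int_Bg^q\eta_n^{q'}dx\leq C_*r^q\int_B|\nabla g|^q\eta_n^{q'}dx,\qquad C_*=C_*(N,q),
\end{equation}
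for every $g\geq0$ which is locally Lipschitz in $\Omega\setminus K$ and vanishes on $B'$.
\end{lemma}

\begin{proof}
Put $\nu=\min\{q,q'\}$ and
\[
\mathcal J(\eta)=\frac1\nu\int_B|\nabla\eta|^\nu dx-\int_{B'}\eta\,dx.
\]
Let $\eta_0$ be the minimizer of $\mathcal J$ in $W_0^{1,\nu}(B)$. It is the radial solution of $-\Delta_\nu\eta_0=\one_{B'}$, so it is $C^1$ and positive in $B$. Choose $\zeta_n\in C_c^\infty(\R^N)$ with $0\leq\zeta_n\leq1$, $\zeta_n=1$ near $K\cap\overline B$ and $\zeta_n\to0$ in $W^{1,q'}$. Then $\varphi_n=(1-\zeta_n)\eta_0\to\eta_0$ in $W_0^{1,q'}(B)$.

Let $\eta_n$ be the minimizer of $\mathcal J$ under the constraint $\eta\leq\varphi_n$. Comparison with its positive part shows that $\eta_n\geq0$, so $\eta_n$ vanishes wherever $\varphi_n$ does. Theorem C with $F=\nabla\eta_0$ and $\ell=q'$ bounds $\eta_n$ in $W_0^{1,q'}(B)$. Since $\mathcal J(\eta_n)\leq\mathcal J(\varphi_n)\to\mathcal J(\eta_0)$ and $\mathcal J$ is strictly convex, $\eta_n\to\eta_0$ weakly, and a.e.\ along a subsequence.

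If $0\leq\xi\in W_0^{1,\nu}(B)$ vanishes on $B'$, the competitors $\eta_n-\eps\xi$, $\eps>0$, give
\[
\int_B|\nabla\eta_n|^{\nu-2}\nabla\eta_n\cdot\nabla\xi\,dx\leq0.
\]
We take $\xi=h^\nu\eta_n^{q'-\nu+1}$ with $h=g^{\frac q\nu}$. By H\"older's inequality,
\[
\int_Bh^\nu\eta_n^{q'-\nu}|\nabla\eta_n|^\nu dx\leq\nu^\nu\int_B|\nabla h|^\nu\eta_n^{q'}dx.
\]
The usual Poincar\'e inequality for $h\eta_n^{q'/\nu}\in W_0^{1,\nu}(B)$ therefore yields
\[
\int_Bg^q\eta_n^{q'}dx\leq Cr^\nu\int_B\big|\nabla\big(h\eta_n^{q'/\nu}\big)\big|^\nu dx\leq Cr^\nu\int_Bg^{q-\nu}|\nabla g|^\nu\eta_n^{q'}dx.
\]
This is \eqref{poinc} if $\nu=q$, and implies it by H\"older's inequality if $\nu<q$.
\end{proof}

\subsection{Sets of zero capacity. Proof of Theorem \ref{T3}}

\step{Step 1: $u$ and $|\nabla u|$ belong to $L^q_{loc}(\Omega)$.} Since $|K|=0$, the balls $B$ of Lemma \ref{Lcut} with $2^qC_*r^q\leq\frac m4$ cover $\Omega$. Fix one of them. The function $\eta_n^{q'}$ has compact support in $\Omega\setminus K$. Testing \eqref{sub} with it and using Young's inequality, we get
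\[
\frac m2\int_B|\nabla u|^q\eta_n^{q'}dx\leq\int_B(1+u^q)\eta_n^{q'}dx+C\int_B|\nabla\eta_n|^{q'}dx\leq\int_Bu^q\eta_n^{q'}dx+C.
\]
On the other hand, \eqref{poinc} with $g=(u-\sup_{B'}u)_+$ gives
\[
\int_Bu^q\eta_n^{q'}dx\leq C+\frac m4\int_B|\nabla u|^q\eta_n^{q'}dx.
\]
All the integrals are finite and the constants do not depend on $n$. By Fatou's lemma, $(u^q+|\nabla u|^q)\eta_0^{q'}$ is integrable in $B$.

\step{Step 2: extension across $K$.} Let $\xi\in C_c^\infty(B)$ and let $\zeta_n$ be as in the proof of Lemma \ref{Lcut}. Then $(1-\zeta_n)\xi\in C_c^\infty(\Omega\setminus K)$ converges to $\xi$ in $W^{1,q'}$, and boundedly a.e.\ along a subsequence. By Step 1 we may pass to the limit in the definition of $\nabla u$ and in the weak form of \eqref{sub}. Thus $u\in W^{1,q}_{loc}(\Omega)$ and \eqref{sub} holds in $\mathcal D'(\Omega)$, with equality if $u$ is a solution in $\Omega\setminus K$.

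\step{Step 3: $u$ is locally bounded.} Suppose that $u\in L^{q+a}_{loc}(\Omega)$ for some $a\geq0$. Let $\rho_\eps$ be a mollifier and $v=1+u*\rho_\eps$. By convexity $-\Delta v+m|\nabla v|^q\leq u^p*\rho_\eps$. Multiplying by $\xi^{q'}v^a$, where $0\leq\xi\in C_c^\infty(\Omega)$, we find
\[
\int\xi^{q'}\Big(av^{a-1}|\nabla v|^2+\frac m2v^a|\nabla v|^q\Big)dx\leq\int v^a\big(\xi^{q'}(u^p*\rho_\eps)+C|\nabla\xi|^{q'}\big)dx.
\]
Since $p\leq q$, the right-hand side stays bounded as $\eps\to0$. Hence $(1+u)^{1+\frac aq}\in W^{1,q}_{loc}$, and $u\in L_{loc}^{(q+a)N/(N-1)}$ by Sobolev's inequality. By iteration $u\in L^\ell_{loc}$ for all $\ell<\infty$, and the choice $a=1$ gives $u\in H^1_{loc}$. On a ball $B\Subset\Omega$ the Newtonian potential of $u^p\one_B$ is bounded, and $u$ minus this potential is subharmonic. So $u\in L^\infty_{loc}(\Omega)$. Finally, if $q\leq2$, bounded $H^1_{loc}$ solutions are classical by \cite[Chapter 4]{LU}.\qed

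\subsection{Nonremovable sets. Proof of Theorem \ref{T4}}

Let $B$ be a ball of diameter $D$ and $I(x)=|x|^{1-N}$. Let $\Gamma$ be the fundamental solution of $-\Delta$, normalized as $\frac1{2\pi}\ln\frac{eD}{|x|}$ if $N=2$. The next lemma follows the method of Hansson, Maz'ya and Verbitsky \cite{HMV}.

\begin{lemma}\label{Lmu}
Let $\mu\neq0$ be a finite nonnegative measure with compact support in $B$, $V=\Gamma*\mu$ and $W=I*\mu$. Assume that, for some $\tilde q\geq q$,
\[
I*(W^{\tilde q-1}\one_B)\leq C\quad\text{and}\quad V^p\leq CW^{\tilde q}\quad\text{in }B.
\]
Then for small $\eps>0$ there exists $u\in W^{1,q}(B)\cap C^2(B\setminus\operatorname{supp}\mu)$ such that $u\geq\frac\eps2V$ and $-\Delta u+m|\nabla u|^q=u^p+\eps\mu$ in $\mathcal D'(B)$.
\end{lemma}

\begin{proof}
For $k=\Gamma$ or $k=I$, $k$ is nonincreasing and $|x|^{N-1}k$ is nondecreasing in $|x|\leq D$. Distinguishing whether $|x-z|\geq\frac12|x-y|$ or not, we get
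\[
k(x-z)I(z-y)\leq Ck(x-y)\big(I(x-z)+I(z-y)\big)\quad\text{for }x,y,z\in B.
\]
Integration against $W^{\tilde q-1}(z)\,dz\,d\mu(y)$ gives $k*(W^{\tilde q}\one_B)\leq C\,k*\mu$ in $B$. In particular $W^{\tilde q}\in L^1(B)$. Also $W\geq c$ in $B$, so that $V^p+W^q\leq CW^{\tilde q}$.

Consider the Banach space of $u\in W^{1,1}(B)$ with finite norm $\max\{\|u/V\|_\infty,\|\nabla u/W\|_\infty\}$. Since $|\nabla\Gamma|\leq I$, the norm of $V$ is $1$. By the above bounds, the map
\[
\Phi(u)=\Gamma*\big((|u|^p-m|\nabla u|^q)\one_B\big)
\]
has Lipschitz constant $O(\eps^{\min\{p,q\}-1})$ on the ball of radius $2\eps$. So $u=\eps V+\Phi(u)$ has a solution at distance at most $\frac\eps2$ from $\eps V$. Off the support of $\mu$, $u$ and $\nabla u$ are locally bounded, hence $u$ is $C^2$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Sufficiency is Theorem \ref{T3}. Suppose that $p\leq q$ and that $K$ has positive capacity. Some ball $B\subset\Omega$ contains a compact set $E\subset K$ with $\capq(E)>0$. By \cite[Chapter 2 and Section 3.3]{AH}, $E$ carries a nonzero nonnegative measure $\mu$ such that $G_1*(G_1*\mu)^{q-1}$ is bounded in $\R^N$, where $G_1$ is the Bessel kernel. We have $I\leq CG_1$ on bounded sets, and $V^p\leq CW^p\leq CW^q$ in $B$. Lemma \ref{Lmu} with $\tilde q=q$ gives a positive solution in $B\setminus K$ which is not a weak solution in $B$.

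Now let $p>q$ and, after a translation, $0\in K$. It suffices to find a positive solution in a punctured ball which is unbounded near $0$.

\step{Case 1: $\sigma>0$.} Apply Theorem \ref{T2}, which is proved in Section \ref{S4}.

\step{Case 2: $\sigma\leq0$ and $(N-2)p<N$.} Then $q<\frac N{N-1}$. Lemma \ref{Lmu} applies with $\mu=\delta_0$ and any $\tilde q\in[q,\frac N{N-1})$ such that $(N-1)\tilde q>(N-2)p$.

\step{Case 3: $\sigma=0$ and $(N-2)p\geq N$.} Then $\alpha\leq N-2$, so $c^{p-1}=\alpha(N-2-\alpha)+m\alpha^qc^{q-1}$ has a root $c>0$, and $c|x|^{-\alpha}$ is a solution.

\step{Case 4: $\sigma<0$ and $(N-2)p\geq N$.} For radial $u$ put $\tau=-\ln r$, $v=r^\alpha u$, $Y=-r^{\alpha+1}u_r$ and $\zeta=e^{-\delta\tau}$, with $\delta=-\frac\sigma{p-1}>0$. Equation \eqref{CW} becomes
\[
\dot v=Y-\alpha v,\qquad \dot Y=(N-2-\alpha)Y-v^p+m\zeta|Y|^q,\qquad\dot\zeta=-\delta\zeta.
\]
If $\alpha<N-2$ there is an equilibrium with $v,Y>0$ and $\zeta=0$. Its stable subspace is not contained in $\{\zeta=0\}$. Hence its stable manifold contains a trajectory with $\zeta>0$, which gives $u\sim cr^{-\alpha}$.

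If $\alpha=N-2$, start at a large time from $\alpha v=Y=\eps$, with $\eps$ small. As long as $0<\alpha v<2Y<4\eps$ we have $-CY^p\leq\dot Y\leq m\zeta Y^q$, hence $c\tau^{-\frac1{p-1}}\leq Y\leq\frac32\eps$. Moreover $\dot v>0$ when $v=0$, and $\alpha\dot v-2\dot Y\leq-\alpha Y+CY^p<0$ when $\alpha v=2Y$. So the trajectory never leaves this region. Thus $-u_r\geq cr^{1-N}|\ln r|^{-\frac1{p-1}}$ and $u$ is unbounded.
\end{proof}

\section{Degenerate isolated singularities}\label{S4}

We keep the assumptions and notation of Section \ref{S23} and fix $k\geq3$. We look for a solution of \eqref{w}, even in $x_1$, which is close to $s+|y|^{2k}$, where $s=|x_1|$. Functions are defined for $x_1>0$ and then extended evenly. The linearization of $\CN$ at $w=s$ is
\[
L=\Delta+b(s)\partial_s,\qquad b=2H_z(\cdot,1)=qA_1-2A_2\asymp s^{-\kappa},\qquad |b'|\leq Cs^{-\kappa-1}.
\]
Our barriers contain a corrector $Gf$, where $G$ is a right inverse of $L$. The function $f$ is determined together with the solution, in such a way that each barrier has the right sign wherever the solution would cross it.

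\subsection{The linearized operator}

Set
\[
\omega(s)=\exp\Big(-\int_s^{s_0}b\Big),\qquad Jf(s)=\int_0^s\frac1{\omega(\xi)}\Big(\int_0^\xi\omega f\Big)d\xi,\qquad t=J1.
\]
Then $Lh=\Delta_yh+\omega^{-1}(\omega h_s)_s$ and $Lt=1$. By l'H\^opital's rule $t'\sim1/b$ as $s\to0$, so
\[
t'\asymp s^\kappa,\qquad t\asymp s^{\kappa+1},\qquad t'^2=o(t).
\]
We reduce $s_0$ so that $t'^2\leq t/4$, and fix $r_1>0$ with $r_1^2<t(s_0)$. For $r\leq r_1$ let
\[
Q_r(y_0)=\{s>0,\ t(s)<r^2,\ |y-y_0|<r\},\qquad Q_r=Q_r(0).
\]
For a function $\Theta(t,y)$,
\begin{equation}\label{heat}
L\Theta=\Delta_y\Theta+\Theta_t+t'^2\Theta_{tt}.
\end{equation}
Fix $M$ with $2k<M<\min\{2k+1,2k\kappa\}$. Put $\Lambda=4(M+N)$ and
\[
\vr=\big(|y|^4-\Lambda t|y|^2+\Lambda^2t^2\big)^{\frac14}\asymp|y|+\sqrt t,\qquad \theta=(1-s)\vr^M.
\]
At $t=0$ we have $(\Delta_y+\partial_t)\vr^M=-3M|y|^{M-2}$. By homogeneity there is $c_1\in(0,1)$ such that $(\Delta_y+\partial_t)\vr^M\leq-\vr^{M-2}$ outside $\CP=\{t\geq c_1^2|y|^2\}$. Next,
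\[
L\theta=(1-s)L\vr^M-2t'\partial_t\vr^M-b\vr^M,
\]
and both $t'\partial_t\vr^M$ and $t'^2\partial_t^2\vr^M$ are $o(\vr^{M-2})$. Hence, for some $C_0$,
\begin{equation}\label{theta}
L\theta+b(s)\vr^M\leq f_0:=C_0\vr^{M-2}\one_\CP\quad\text{near the origin.}
\end{equation}

For a polynomial $\pi(y)$ let $E\pi=\sum_{j\geq0}(-1)^j(J^j1)\Delta_y^j\pi$. Then $LE\pi=0$. For $j\geq1$ we have $0\leq J^j1\leq t^j$ and $0\leq(J^j1)'\leq t't^{j-1}$.

We need two further facts. First, $\int_s^{s_0}\omega^{-1}$ is annihilated by $L$ and blows up faster than any power as $s\to0$. Subtracting small multiples of it shows that the maximum principle in $Q_r(y_0)$ requires no boundary condition on $\{s=0\}$ for functions bounded by a power of $1/s$. Second, for small $s$, the interior gradient estimate on the ball $B$ of radius $s^\kappa$ centred at $(s,y)$ reads
\begin{equation}\label{ell}
|\nabla h(s,y)|\leq C\Big(s^{-\kappa}\sup_B|h|+s^\kappa\sup_B|Lh|\Big),
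\end{equation}
because the rescaled drift is bounded.

\begin{lemma}\label{Lhom}
Let $Lh=0$ and $|h|\leq1$ in $Q_r(y_0)$, $r\leq r_1$. Then $|D_y^jh|\leq C_jr^{-j}$ and $|h_s|\leq Cs^\kappa r^{-2}$ in $Q_{r/2}(y_0)$. If $y_0=0$, there is a polynomial $\pi$ of degree at most $2k$, depending linearly on $h$, such that
\[
|h-E\pi|\leq C(\vr/r)^{2k+1}\ \text{ in }Q_{r/2},\qquad |E\pi|\leq C(1+\vr/r)^{2k}\ \text{ in }Q_{r_1}.
\]
\end{lemma}

\begin{proof}
Let $g=\partial_{y_i}h$, so that $Lg=0$. Let $\eta$ be a smooth function of $(t/r^2,(y-y_0)/r)$ with compact support in $[0,1)\times\{|y|<1\}$. By \eqref{heat}, $|\nabla\eta|^2+|L\eta^2|\leq Cr^{-2}$. Hence $L(r^2\eta^2g^2)\geq-Cg^2$, while $L(h^2)\geq2g^2$. By \eqref{ell}, $\eta g=O(s^{-\kappa})$. The maximum principle applied to $r^2\eta^2g^2+Ch^2$ gives $|\eta g|\leq C/r$. Iteration bounds all the $D_y^jh$.

For fixed $y$, $(\omega h_s)_s=-\omega\Delta_yh$, so $\omega h_s$ has a limit at $s=0$. This limit is zero because $h$ is bounded and $\omega^{-1}$ is not integrable. Therefore $|h_s|\leq Ct'r^{-2}$, and $h=h_0-J\Delta_yh$, where $h_0(y)=h(0^+,y)$ obeys the same bounds on $y$-derivatives. Applying this identity to $\Delta_y^jh$ as well, we obtain in $Q_{r/2}(y_0)$
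\[
h=\sum_{j=0}^k(-1)^j(J^j1)\Delta_y^jh_0+O\big((t/r^2)^{k+1}\big).
\]
It suffices to take for $\pi$ the Taylor polynomial of $h_0$ of degree $2k$ at $0$.
\end{proof}

We now invert $L$ by subtracting the low modes, as in \cite{CHS}.

\begin{lemma}\label{LG}
There is a linear map $G$ with the following property. If $f$ is measurable and $|f|\leq\vr^{M-2}\one_\CP$ in $Q_{r_1}$, then $h=Gf$ belongs to $W^{2,\ell}_{loc}(Q_{r_1})$ for all $\ell<\infty$, $Lh=f$, and in a fixed neighbourhood of the origin
\begin{equation}\label{G}
|h|\leq C\vr^M,\qquad|\nabla h|\leq C\vr^{M-2},\qquad|h_s|\leq Cs^\kappa\vr^{M-4}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\geq1$ let $r_j=2^{1-j}r_1$ and $f_j=f\one_{Q_{r_j}\setminus Q_{r_{j+1}}}$. Solve $Lh=f_j$ in $Q_{r_1}\cap\{s>\eps\}$ with zero boundary values. By \eqref{heat} and $t'^2\leq t/4$,
\[
L(1+t/r_j^2)^{-1}\leq-\tfrac12r_j^{-2}(1+t/r_j^2)^{-2},
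\]
so these solutions are bounded by $Cr_j^M$. They converge as $\eps\to0$, since the solutions for the positive and negative parts of $f_j$ are monotone in $\eps$. The limit $h_j$ is linear in $f$ and satisfies $Lh_j=0$ in $Q_{r_{j+1}}$. Lemma \ref{Lhom} provides $\pi_j$ with
\[
|h_j-E\pi_j|\leq Cr_j^M\min\{(\vr/r_j)^{2k},(\vr/r_j)^{2k+1}\}\quad\text{in }Q_{r_1}.
\]
Since $2k<M<2k+1$, the series $Gf=\sum_j(h_j-E\pi_j)$ converges uniformly, $LGf=f$ and $|Gf|\leq C\vr^M$.

Let $(s,y)$ be close to the origin. If $\sqrt t<\frac{c_1}4|y|$, we apply Lemma \ref{Lhom} in $Q_{c_1|y|/2}(y)$, which does not meet $\CP$. We get $|\nabla_yh|\leq C\vr^{M-1}$ and $|h_s|\leq Cs^\kappa\vr^{M-2}$. Otherwise $\vr^2\asymp s^{\kappa+1}$, so that $c\vr^2\leq s^\kappa=o(\vr)$. Then \eqref{ell} gives $|\nabla h|\leq C\vr^{M-2}\leq Cs^\kappa\vr^{M-4}$.
\end{proof}

\subsection{Construction of barriers}

For $|f|\leq f_0$ we define
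\[
\psi^\pm=E(|y|^{2k})+Gf\pm\theta,\qquad R=\sqrt{s^2+|y|^{2M}},\qquad w^-=s+\psi^-,\qquad w^+=R+\psi^+.
\]
Here $E(|y|^{2k})=|y|^{2k}+O(t\vr^{2k-2})$ and $t+\vr^M=o(s+|y|^{2k})$. By \eqref{G}, uniformly in $f$ as $x\to0$,
\begin{equation}\label{size}
w^\pm=(1+o(1))(s+|y|^{2k}),\qquad|w^\pm-s|\leq C\vr^{2k},
\end{equation}
\begin{equation}\label{psi}
|\nabla\psi^\pm|\leq C\vr^{2k-2},\qquad\psi_s^\pm=\mp\vr^M+O(s^\kappa\vr^{2k-4}).
\end{equation}

\begin{lemma}\label{Lbar}
There exists $r>0$, independent of $f$, such that $|\nabla w^\pm|^2\leq2$ and
\[
\CN(w^+)\leq f+f_0,\qquad\CN(w^-)\geq f-f_0\qquad\text{weakly in }B_{2r}\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
We first compute for $s>0$, writing $w$ for the barrier under consideration. Near the origin $w\geq s/2$, hence $s^\kappa|b(w)-b(s)|\leq C|w-s|/w\leq C\vr^{2k}w^{-\kappa}$. By \eqref{psi},
\begin{equation}\label{lin}
\begin{aligned}
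\Delta\psi^\pm+b(w)\psi_s^\pm&=L\psi^\pm+(b(w)-b(s))\psi^\pm_s\\
&=f\pm\big(L\theta+b(s)\vr^M\big)\mp b(w)\vr^M+O(w^{-\kappa}\vr^{4k-4}).
\end{aligned}
\end{equation}
Since $k\geq3$ we have $4k-4>M$, so every error $O(w^{-\kappa}\vr^{4k-4})$ is absorbed by the term $b(w)\vr^M$. Moreover, by \eqref{H},
\begin{equation}\label{tay}
H(w,z_1)=b(w)\psi_s^\pm+O(w^{-\kappa}\vr^{4k-4})\quad\text{whenever}\quad z_1=1+2\psi_s^\pm+O(\vr^{4k-4}).
\end{equation}
As $|\nabla w^-|^2$ has this form, \eqref{theta} and \eqref{lin} give the inequality for $w^-$.

For $w^+$ put $\vartheta=|y|^{2M}/R^2=1-s^2/R^2$. Because $M<2k\kappa$, we have $w^\kappa=o(R)$. Therefore
\[
\Delta R\leq\frac{\vartheta+C\vr^{2M-2}}R\leq o(1)w^{-\kappa}\vartheta+Cw^{-\kappa}\vr^{4k-4}.
\]
Using $0\leq1-s/R\leq\vartheta$ and $|\nabla_yR|\leq C\vr^{M-1}$, we find
\[
|\nabla w^+|^2\leq z_1-\tfrac12\vartheta,\qquad\text{where }z_1=1+2\psi_s^++C\vr^{4k-4}.
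\]
By \eqref{H}, $H(w,|\nabla w^+|^2)\leq H(w,z_1)-cw^{-\kappa}\vartheta$, and the last term absorbs the term in $\vartheta$ coming from $\Delta R$. We conclude by \eqref{theta}, \eqref{lin} and \eqref{tay}.

Finally, away from the origin, $\Delta w^\pm$ is locally bounded up to $s=0$. As $s\to0$ we have $\partial_sw^+\to-|y|^M<0$ and $\partial_sw^-\to1+|y|^M>0$. So the even extension adds a nonpositive measure to $\Delta w^+$ and a nonnegative one to $\Delta w^-$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $H^*$ be obtained from $H$ by replacing $z^{\frac q2}$, for $z\geq4$, by its tangent line at $z=4$. For small $s$ and all $z\geq2$,
\begin{equation}\label{Hstar}
H^*\asymp s^{-\kappa}z,\qquad|H^*_z|\leq Cs^{-\kappa},\qquad|H^*_s|\leq Cs^{-\kappa-1}z.
\end{equation}

\step{Step 1: a fixed point in an annulus.} Let $r$ be as in Lemma \ref{Lbar}, $n$ large and $D_n=\{\frac1n<|x|<r\}$. Consider the pairs $(\tau,w)\in C(\overline D_n)\times C^1(\overline D_n)$, even in $x_1$, with $|\tau|\leq1$. Let $w^\pm$ be the barriers associated with $f=-\tau f_0\one_{D_n}$, and write $w^\pm=w^0\pm\Xi$. The function $\Xi=\theta+\frac12(R-s)$ is independent of $\tau$ and positive on $\overline D_n$. The function $w^0$ is Lipschitz in $B_{2r}$ uniformly in $\tau$, and depends continuously on $\tau$ in the uniform norm. Fix a radial mollifier $\rho_\eps$ such that $|w^0*\rho_\eps-w^0|<\Xi$ on $\partial D_n$ for all $\tau$.

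Let $T$ be the projection of $\R$ onto $[-1,1]$. Define $(\hat\tau,\hat w)$ by
\[
\hat\tau=T\Big(\frac{w-w^0}\Xi\Big),\qquad
\begin{cases}-\Delta\hat w=H^*\big(w^0+\hat\tau\Xi,\min\{|\nabla w|^2,n\}\big)&\text{in }D_n,\\ \hat w=w^0*\rho_\eps&\text{on }\partial D_n.\end{cases}
\]
This map is continuous and preserves evenness. The right-hand side of the equation is bounded, so $\hat w$ stays in a fixed bounded subset of $C^{1,\frac12}(\overline D_n)$. When $w$ is restricted to a ball of $C^1(\overline D_n)$ containing this subset, $\hat\tau$ is uniformly Lipschitz. Schauder's theorem gives a fixed point $(\tau,w_n)$.

\step{Step 2: $w^-\leq w_n\leq w^+$.} The open set $\mathcal O=\{w_n>w^+\}$ is relatively compact in $D_n$. There $\tau=1$, hence $f=-f_0$, and $\CN(w^+)\leq0$ by Lemma \ref{Lbar}. Also $w^0+\tau\Xi=w^+$ in $\mathcal O$. The map $\xi\mapsto H^*(w^+,\min\{|\xi|^2,n\})$ is Lipschitz and equals $H(w^+,|\xi|^2)$ for $|\xi|^2\leq2$. Therefore
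\[
-\Delta(w_n-w^+)\leq C_n|\nabla(w_n-w^+)|\quad\text{weakly in }\mathcal O.
\]
By the weak maximum principle \cite[Theorem 8.1]{GT}, $\mathcal O$ is empty. On $\{w_n<w^-\}$ we have $f=f_0$, and the same argument shows that this set is empty.

\step{Step 3: passage to the limit.} By Step 2, $\Delta w_n+H^*(w_n,\min\{|\nabla w_n|^2,n\})=0$ in $D_n$, and $w_n$ satisfies \eqref{size} uniformly in $n$. On compact subsets of $B_r\setminus\{0\}$ we thus have $c\leq w_n\leq C$ and $|\Delta w_n|\leq C(1+|\nabla w_n|^2)$. The interior estimates for equations with quadratic growth \cite[Chapter 4]{LU} make $\{w_n\}$ relatively compact in $C^1_{loc}$. A limit $w$ is a classical solution of
\[
\Delta w+H^*(w,|\nabla w|^2)=0\quad\text{in }B_r\setminus\{0\},\qquad w\sim|x_1|+|y|^{2k}\quad\text{as }x\to0.
\]
It is of class $C^3$ where $\nabla w\neq0$, since $H^*$ is locally $C^{1,1}$ for $z>0$.

\step{Step 4: removal of the truncation.} Let $x_0\neq0$ be close to the origin and $d=w(x_0)$. Since $|x_1|+|y|^{2k}$ is $2$-Lipschitz near $0$, the ball $B_{d/8}(x_0)$ avoids the origin and $w\asymp d$ in it. Take a cut-off function $\eta$ for this ball with $0\leq\eta\leq1$ and $\eta(x_0)=1$, and put $z=|\nabla w|^2$. Suppose that $\max\eta^2z>2$. At a maximum point, $z>2$ and $\eta^{-1}\leq\sqrt z$, so $|\nabla z|\leq Cz^{\frac32}/d$ and $\Delta z\leq Cz^2/d^2$. Then \eqref{boch}, written for $H^*$, and \eqref{Hstar} give
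\[
d^{-2\kappa}z^2\leq C\big(d^{-2}+d^{-\kappa-1}\big)z^2.
\]
This is impossible for small $d$, because $\kappa>1$. Hence $|\nabla w|^2\leq2$ near the origin, and $w$ solves \eqref{w} there. The function $u=U(w)$ solves \eqref{CW} and satisfies \eqref{prof}.\qed

\section{Appendix}

\begin{lemma}\label{LU}
Let $\frac{2p}{p+1}<q<p$. There exist $s_0>0$ and a smooth positive solution of $-U''+m|U'|^q=U^p$ on $(0,s_0]$, with $U'<0$, which satisfies \eqref{U}.
\end{lemma}

\begin{proof}
We look for $U'=-Y(U)$, where $YY'=mY^q-\tau^p$. Let $c_*=\frac pqm^{-\frac2q}$ and define $Y_\pm(\tau)$ for large $\tau$ by
\[
mY_\pm^q=\tau^p+\big(c_*\pm\tau^{-\frac\sigma{2q}}\big)\tau^{\frac{2p}q-1}.
\]
Since $\frac{2p}q-1=p-\frac\sigma q$, we have $Y_\pm Y_\pm'=\big(c_*+O(\tau^{-\frac\sigma q})\big)\tau^{\frac{2p}q-1}$. So for $\tau\geq\tau_0$ large,
\[
Y_+Y_+'<mY_+^q-\tau^p\quad\text{and}\quad Y_-Y_-'>mY_-^q-\tau^p.
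\]
A solution which lies between $Y_-$ and $Y_+$ at $\tau=n$ therefore stays between them on $[\tau_0,n]$. Letting $n\to\infty$ we obtain a solution with $Y_-\leq Y\leq Y_+$ on $[\tau_0,\infty)$. It satisfies $Y\sim m^{-\frac1q}\tau^{\frac pq}$ and, by the equation, $Y'\sim\frac pq\frac Y\tau$.

Define $U$ by $s=\int_{U(s)}^\infty\frac{d\tau}{Y(\tau)}$. Then $U\sim X_ms^{-\gamma}$, $s|U'|/U\to\gamma$ and $sA_2=sY'(U)\to\frac{p\gamma}q=\gamma+1$. Next, $A_1'=-(q-1)A_1A_2$ gives $sA_1'/A_1\to-\kappa$. Finally, differentiating $A_1-A_2=U^p/|U'|$, we get
\[
A_2'=A_1'-(A_1-A_2)\Big(A_2-p\frac{|U'|}U\Big).
\]
Hence $sA_2'/A_1\to-\kappa-(\gamma+1-p\gamma)=0$.
\end{proof}

\end{document}
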